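\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\fL}{\mathfrak L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\BB}{\mathbb B}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A convergent quantum isomorphism relates exact Schwinger--Keldysh amplitudes to the $S$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

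\begin{document}
\maketitle

\begin{abstract}
Waveforms, inclusive cross-sections and their out-of-time-order relatives are generated by amplitudes on a contour with several time folds. Borsten, Jonsson and Kim showed that, at tree level, these amplitudes form an $L_\infty$-algebra quasi-isomorphic to a sum of copies of the algebra of ordinary amplitudes.

We prove a non-perturbative version. For every bosonic $S$-matrix with a mass gap, the exact Schwinger--Keldysh amplitudes and the exact time-ordered amplitudes define isomorphic \emph{quantum} $L_\infty$-algebras. The isomorphism is a convergent change of the on-shell variables whose Jacobian is a Fredholm determinant, with no regulator. It converges on a ball whose radius depends neither on the interaction nor on the number of folds. Its Taylor coefficients are Poincar\'e covariant and are given by a closed formula.

The result is sharp in two respects. The Jacobian cannot be dropped: its leading term is the two-particle scattering probability, and in an example no classical $L_\infty$-isomorphism exists. Moreover, the isomorphism is causal, and two theories are causally isomorphic if and only if their $S$-matrices are equal.
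\end{abstract}

\section{Introduction and summary}

We show that the homotopy-algebraic equivalence between out-of-time-order observables and scattering amplitudes holds for exact $S$-matrices. The argument combines amplitudes, homotopy algebras and operators on Fock space, so we first recall the observables in section~\ref{s:obs} and the known algebraic results in section~\ref{s:known}. Our results are summarised in section~\ref{s:results}.

\subsection{Observables on several time folds}\label{s:obs}

An ordinary amplitude contains the operator $S$ once. The expectation value of the field radiated in a collision contains it twice \cite{KMOC}. More generally, Caron-Huot, Giroux, Hannesdottir and Mizera \cite{CGHM} reduce vacuum expectation values of arbitrary products of in- and out-operators to the form
\begin{equation}\label{eq:obs}
 \bra0 a\cdots a\;S_N\;a^\dagger\cdots a^\dagger\,a\cdots a\;S_{N-1}\cdots S_1\;a^\dagger\cdots a^\dagger\ket0 ,
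\end{equation}
where the $S_i$ alternate between $S$ and $S^\dagger$. Each $S_i$ occupies one \emph{time fold} of a Schwinger--Keldysh contour. To compute the connected part of \eqref{eq:obs}, one glues connected amplitudes, called blobs, with cut propagators $2\pi\delta(p^2+m^2)\Theta(p^0)$ that carry positive energy from earlier to later folds.

\subsection{Homotopy algebras and changes of propagator}\label{s:known}

Connected tree amplitudes are the products of the minimal model of a cyclic $L_\infty$-algebra \cite{MSW,Arv}, and loop amplitudes are those of a quantum $L_\infty$-algebra \cite{DJP,JMSW}. Borsten, Jonsson and Kim \cite{BJK} observed that adding a cut propagator to the contracting homotopy gives another deformation retract. Their Theorem~1 concludes that the resulting minimal model is quasi-isomorphic to the usual one. For $N$ folds, it relates tree-level Schwinger--Keldysh amplitudes to $N$ copies of the tree-level $S$-matrix. Loops are discussed there formally, before regularisation and renormalisation.

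Much is known about changes of propagator in general. Their effect on classical homotopy transfer is studied in \cite[App.~C]{AHHL}. In the quantum theory they are governed by Polchinski's equation \cite{Pol}, which describes a field redefinition \cite{LM} and a homotopy of solutions of the quantum master equation \cite{Cos}. The most recent treatments are those of Jur\v co, Pulmann and Zika \cite{JPZ} and of Cattaneo and Mnev \cite{CM}. The corresponding transport map for the heat flow of measures is due to Kim and Milman \cite{KM}, and it is an instance of Moser's path method \cite{Mos}. We borrow this flow.

These results concern finite-dimensional spaces or formal series, and they do not apply to an exact $S$-matrix. The space of on-shell states is infinite-dimensional, there is no expansion parameter, and the Batalin--Vilkovisky (BV) Laplacian involves a trace over states that has no reason to converge.

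\subsection{Homotopy algebras and exact asymptotic observables}\label{s:results}

Let $S$ be a contraction on bosonic Fock space that conserves energy and fixes the vacuum and the one-particle states, and suppose that there is a mass gap. Haag--Ruelle theory provides such an operator in any Wightman theory with an isolated massive scalar particle, without assuming asymptotic completeness; see \cite{HPvR} for a review. Let $W_{\rm SK}$ generate the exact connected amplitudes on $N$ folds. Let $W_0$ be the sum of the ordinary connected generating functionals of $S_1,\dots,S_N$. Our main result, Theorem~\ref{t:SK}, is the identity
\begin{equation}\label{eq:main}
 W_{\rm SK}=W_0\circ\Psi+\log\Det D\Psi ,
\end{equation}
which is the condition for $\Psi$ to be an isomorphism of quantum $L_\infty$-algebras. It comes with the following properties.
\begin{enumerate}[(i)]
\item The map $\Psi$ is biholomorphic on a ball in a Hilbert space of wave packets, and the determinant converges. The radius is independent of $S$ and of $N$.
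\item Each Taylor coefficient of $\Psi$ is a finite sum of blob diagrams with explicit rational weights (Theorem~\ref{t:formula}). It respects the symmetries of $S$.
\item The identity is compatible with the loop expansion (Corollary~\ref{c:loops}). Its tree-level part is a cyclic form of the quasi-isomorphism of \cite{BJK}.
\item The determinant is necessary (Propositions~\ref{p:toy} and~\ref{p:cross}).
\item The map $\Psi$ is causal, and the causal isomorphism class determines $S$ (Theorem~\ref{t:rigid}).
\end{enumerate}
At fixed $\hbar$, the bare existence of a local change of variables would say little, as we explain in section~\ref{s:iso}. Properties (i)--(v) are therefore an essential part of the result.

Two observations drive the proof. First, the cut amplitudes on $N$ folds are, after a linear change of variables, the ordinary amplitudes of a single operator on a larger Fock space. This bounds them uniformly. Second, that bound is uniform in the cut propagator, so Cauchy's estimate forces the traces in the BV Laplacian to converge.

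We work with physical bosonic states and with cuts between distinct folds. The tree-level theorem of \cite{BJK} also allows ghosts and cuts within a fold. We make no non-perturbative claim about those cases, about fermions, or about Schwinger--Keldysh amplitudes of massless particles.

\subsection{Notation and conventions}

\paragraph{Fock space}
We work over $\mathbb C$ and set $\hbar=1$ until Corollary~\ref{c:loops}. The one-particle space $\fh$ is a separable Hilbert space, with bosonic Fock space $\cF(\fh)$. The pairing of $w\in\fh^*$ with $z\in\fh$ is written $wz$, and $[a(w),a^\dagger(z)]=wz$. The coherent states $\ket z=e^{a^\dagger(z)}\ket0$ and $\bra w=\bra0e^{a(w)}$ satisfy $\langle w|z\rangle=e^{wz}$ and span dense subspaces. For a contraction $q$ on $\fh$, we set $\cF(q)\ket z=\ket{qz}$. A bounded operator $S$ on $\cF(\fh)$ is determined by its normal symbol \cite{Ber}, the entire function
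\begin{equation}
 \sigma_S(w,z)\coloneqq e^{-wz}\bra wS\ket z .
\end{equation}

\paragraph{Folds}
Put $\fh_N=\fh\otimes\mathbb C^N$ and $E=\fh_N^*\oplus\fh_N$. A point $x=(w,z)\in E$ consists of an outgoing wave packet $w_i$ and an incoming wave packet $z_i$ on each fold. We write $z_{<j}=(z_1,\dots,z_{j-1})$, and similarly for other ranges. The ball $\BB_r$ is the set where $\|w\|<r$ and $\|z\|<r$.

Operators on $\fh_N$ are block matrices. A bounded operator $A$ is \emph{lower} if $A_{ji}=0$ unless $j>i$. The strictly upper triangular part of any $A$ is denoted by $A^+$. We write $P_n=p_n\otimes1$, where $p_n$ is any sequence of finite-rank orthogonal projections increasing to the identity of $\fh$.

A holomorphic function $F$ on $E$ has gradients $\partial_wF\in\fh_N$ and $\partial_zF\in\fh_N^*$. Its mixed Hessian $\sH(F)=D_z\partial_wF$ is an operator on $\fh_N$, with blocks $\sH_{ij}=\partial_{w_i}\partial_{z_j}F$.

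\paragraph{Analysis}
Besides Cauchy's estimates and the basic properties of Fredholm determinants, we use three standard facts \cite{Muj,Sim,AN}.
\begin{enumerate}[({A}1)]
\item A locally bounded pointwise limit of holomorphic functions on an open subset of a Banach space is holomorphic, and all directional derivatives converge.
\item If $|\tr(\gamma A)|\le c\|\gamma\|$ for all finite-rank $\gamma$, then $A$ is trace class with $\|A\|_1\le c$.
\item A map that is locally bounded in trace norm, and whose pairings with finite-rank operators are holomorphic, is holomorphic in trace norm.
\end{enumerate}

\section{Homotopy algebras and the exact $S$-matrix}

\subsection{The quantum $L_\infty$-algebra of an $S$-matrix}

\begin{definition}[Scattering operator]
A \emph{scattering operator} is a bounded operator $S$ on $\cF(\fh)$ such that $S$ and $S^\dagger$ act as the identity on the vacuum and on one-particle states.
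\end{definition}

This expresses the vacuum and stability axioms of \cite{CGHM}. The connected amplitudes of $S$, including the conventional factor of $\mathrm i$, are the coefficients in
\begin{equation}\label{eq:blobs}
 \log\sigma_S(w,z)=\sum_{k,l\ge2}\frac1{k!\,l!}\,w^{\otimes l}\,C^{lk}\,z^{\otimes k}.
\end{equation}
Each $C^{lk}$ is a finite sum of symmetrised tensor products of blocks of $S-1$, so it is a bounded operator from $k$-particle to $l$-particle states.

Let $W$ be a holomorphic germ at $0\in E$ with $W=O(\|x\|^3)$. We denote by $\fL[W]$ the minimal cyclic $L_\infty$-algebra with fields $E$ in degree $1$, antifields $E^*$ in degree $2$, and products
\begin{equation}
 \langle x_0,\mu_n(x_1,\dots,x_n)\rangle=D^{n+1}W(0)(x_0,\dots,x_n).
\end{equation}
Since $W$ does not depend on the antifields, the homotopy Jacobi identities and the quantum master equation hold automatically. Given scattering operators $S_1,\dots,S_N$, the direct sum of their algebras is $\fL[W_0]$, where
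\begin{equation}
 W_0(w,z)\coloneqq\sum_{i=1}^N\log\sigma_{S_i}(w_i,z_i).
\end{equation}

\subsection{Quantum isomorphisms and their Jacobians}\label{s:iso}

Call an operator on $\fh_N$ \emph{regular} if it has the form $U+K$, with $U-1$ lower and $K$ trace class. Such a $U$ is invertible, and we put
\begin{equation}
 \Det(U+K)\coloneqq\det(1+U^{-1}K).
\end{equation}

\begin{lemma}\label{l:det}
For regular $A$, the number $\Det A$ is the limit of the determinants of the finite matrices $P_nAP_n$. In particular, it does not depend on the decomposition of $A$. Products and inverses of regular operators are regular, and $\Det$ is multiplicative.
\end{lemma}
\begin{proof}
Let $U_n=1+P_n(U-1)P_n$ and $K_n=P_nKP_n$. As $U_n$ is unipotent, the finite determinant equals $\det(1+U_n^{-1}K_n)$. Now $U_n^{-1}=\sum_{k<N}(1-U_n)^k$ converges strongly to $U^{-1}$, and $K_n\to K$ in trace norm. Hence $U_n^{-1}K_n\to U^{-1}K$ in trace norm. The remaining claims follow from
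$U(1+K)\,U'(1+K')=UU'(1+U'^{-1}KU')(1+K')$.
\end{proof}

\begin{definition}[Quantum isomorphism]
A \emph{redefinition} is a holomorphic germ $\Phi(w,z)=(w,z+\Xi(w,z))$ such that $\Xi=O(\|x\|^2)$ and $1+D_z\Xi$ is regular at every point. Its Jacobian is $J_\Phi=\Det(1+D_z\Xi)$. It is a \emph{quantum isomorphism} $\fL[W]\to\fL[W']$ if
\begin{equation}\label{eq:qiso}
 e^{W'\circ\Phi}\,J_\Phi=e^{W}.
\end{equation}
It is \emph{causal} if, for every $j$,
\begin{enumerate}[(C1)]
\item $\Xi_j=0$ on the subspace $z_{<j}=0$;
\item $\Xi_1,\dots,\Xi_j$ do not depend on $z_{\ge j}$ on the subspace $w_{\ge j}=0$.
\end{enumerate}
\end{definition}

Equation \eqref{eq:qiso} is the usual BV notion of isomorphism \cite{Sch,DJP,JPZ}. The cotangent lift of $\Phi$ preserves the odd symplectic form and has Berezinian $J_\Phi^2$. It therefore pulls back the half-density $e^{W'}\sqrt{\dd x\,\dd x^+}$ to $e^{W'\circ\Phi}J_\Phi\sqrt{\dd x\,\dd x^+}$. Omitting $J_\Phi$ gives a cyclic isomorphism of classical $L_\infty$-algebras.

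Condition (C1) says that nothing is delivered to a fold unless something has entered earlier. Condition (C2) says that late inputs do not affect earlier deliveries if nothing is detected late. Causal redefinitions form a group. Indeed, (C1) means that $\Phi$ preserves the subspace $z_{<j}=0$ and fixes $z_j$ there. Condition (C2) means that, on $w_{\ge j}=0$, the map acts on $z_{<j}$ autonomously and translates $z_j$ by a function of $w$ and $z_{<j}$. Both descriptions are stable under composition and inversion.

Without further conditions, \eqref{eq:qiso} is easy to satisfy. Choose one linear coordinate $s$ of $z$ and replace it by $\int_0^se^W\dd s'$, keeping the other coordinates fixed. This identifies any $\fL[W]$ with the free theory $\fL[0]$. Such a map breaks the symmetries of the theory and is singular as $\hbar\to0$. Theorem~\ref{t:rigid} will show that causality already rules out this collapse.

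\section{Homotopy algebras and exact cut amplitudes}

\subsection{Exact cut amplitudes}

\begin{definition}[Admissible cut propagator]
A lower operator $\beta$ on $\fh_N$ is an \emph{admissible cut propagator} if
\begin{equation}
 G\coloneqq1+\beta+\beta^\dagger\ge\delta\quad\text{for some }\delta>0.
\end{equation}
\end{definition}

The block $\beta_{ji}$ propagates a particle from fold $i$ to fold $j$. The admissible propagators form an open convex subset of the lower operators, containing $0$. Necessarily $\delta\le1$.

We realise $G$ as a Gram matrix, a device familiar from constructive field theory. Let $\iota_i\colon\fh\to\fh_N$ be the inclusion of the $i$th fold and put $u_i=G^{1/2}\iota_i$. The $u_i$ are isometries, and $u_j^\dagger u_i=\beta_{ji}$ for $j>i$. Each of them gives a factorisation $\cF(\fh_N)\cong\cF(\fh)\otimes\cF((u_i\fh)^\perp)$. For a bounded operator $S_i$ on $\cF(\fh)$, let $\hat S_i$ be $S_i\otimes1$ in this factorisation. Its symbol is
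\begin{equation}\label{eq:lift}
 \sigma_{\hat S_i}(\hat w,\hat z)=\sigma_{S_i}(\hat wu_i,u_i^\dagger\hat z).
\end{equation}

\begin{definition}[Exact cut amplitudes]
For bounded $S_1,\dots,S_N$ and admissible $\beta$, the generating functional of \emph{exact cut amplitudes} is
\begin{equation}\label{eq:Z}
 Z_\beta(w,z)\coloneqq\sigma_{\hat S}(\hat w,\hat z),\qquad
 \hat S=\hat S_N\cdots\hat S_1,\quad \hat w=wG^{-1/2},\quad\hat z=G^{-1/2}z .
\end{equation}
\end{definition}

Note that $\hat wu_i=w_i$ and $u_i^\dagger\hat z=z_i$. For $\beta=0$ we get $Z_0=\prod_i\sigma_{S_i}(w_i,z_i)$. If the $S_i$ are unitary, then so is $\hat S$. The next lemma shows that $Z_\beta$ does insert cut propagators, and that the required traces converge. Throughout, $\kappa=\prod_i\|S_i\|$.

\begin{lemma}\label{l:heat}
\begin{enumerate}[(a)]
\item $Z_\beta(w,z)$ is jointly holomorphic in $(\beta,w,z)$, and
\begin{equation}\label{eq:bound}
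 |Z_\beta(w,z)|\le\kappa\exp\bigl((\|w\|+\|z\|)^2/2\delta\bigr).
\end{equation}
\item If $\beta_n\to\beta$ and $\beta_n^\dagger\to\beta^\dagger$ strongly, with a common $\delta$, then $Z_{\beta_n}\to Z_\beta$ pointwise.
\item $\sH^+(Z_\beta)$ is trace class and is holomorphic in $(\beta,w,z)$ in trace norm. For every lower $\gamma$,
\begin{equation}\label{eq:heat}
 \frac{\dd}{\dd s}\Big|_{s=0}Z_{\beta+s\gamma}=\tr\bigl(\gamma\,\sH^+(Z_\beta)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound follows from $\|\hat S\|\le\kappa$, from $\|G^{-1/2}\|\le\delta^{-1/2}$, and from the fact that $\ket{\hat z}$ has norm $e^{\|\hat z\|^2/2}$.

For holomorphy, suppose first that $S_i=\ket{\xi_i}\bra{\eta_i}$ is built from coherent states. Then
\[
 \hat S_i\ket\zeta=e^{\eta_iu_i^\dagger\zeta}\,\ket{\zeta+u_i(\xi_i-u_i^\dagger\zeta)} .
\]
Apply these operators in turn to $\ket{\hat z}$. The $i$th step shifts the label by $u_iy_i$, where $y_i=\xi_i-z_i-\sum_{k<i}\beta_{ik}y_k$, and produces the factor $e^{\eta_i(\xi_i-y_i)}$. Hence $y=M(\xi-z)$ with $M=(1+\beta)^{-1}$, and
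\begin{equation}\label{eq:gauss}
 Z_\beta(w,z)=\exp\bigl(\eta\xi-(w-\eta)M(z-\xi)\bigr).
\end{equation}
This is holomorphic. It also satisfies \eqref{eq:heat}: since $M^+=0$, both sides equal $(w-\eta)M\gamma M(z-\xi)\,Z_\beta$.

For general $S_i$, let $Q_n$ be the orthogonal projections onto increasing spans of finitely many coherent states, with dense union. The operators $Q_nS_iQ_n$ are finite linear combinations of those just treated. They have norm at most $\|S_i\|$ and converge strongly to $S_i$. The corresponding functionals obey \eqref{eq:bound} and converge pointwise to $Z_\beta$. By (A1), $Z_\beta$ is holomorphic. Moreover, \eqref{eq:heat} holds whenever $\gamma$ has finite rank, because its right-hand side is then a finite sum of directional derivatives.

(b) The operators $G_n^{\pm1/2}$ converge strongly, and hence so do the isometries $u_i$ and their adjoints. By \eqref{eq:lift}, applied to $S_i$ and to $S_i^\dagger S_i$, the vectors $\hat S_{i,n}\ket\zeta$ converge weakly and their norms converge to the norm of the limit. Thus $\hat S_{i,n}\to\hat S_i$ strongly. The products converge strongly as well, which gives the claim.

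(c) Let $\gamma$ be lower with $\|\gamma\|\le1$. For $|s|\le\delta/4$, the propagator $\beta+s\gamma$ is admissible with constant $\delta/2$. If $\gamma$ has finite rank, then \eqref{eq:heat}, \eqref{eq:bound} and Cauchy's estimate in $s$ give
\begin{equation}
 \bigl|\tr\bigl(\gamma\,\sH^+(Z_\beta)\bigr)\bigr|\le\frac{4\kappa}\delta\exp\bigl((\|w\|+\|z\|)^2/\delta\bigr).
\end{equation}
Take $\gamma$ with a single non-zero block. By (A2), each $\sH_{ij}(Z_\beta)$ with $i<j$ is trace class, with locally bounded trace norm. It is holomorphic by (A3).

Finally, for arbitrary lower $\gamma$, apply \eqref{eq:heat} to $P_n\gamma P_n$. The left-hand side converges by (b) and (A1). The right-hand side converges because $\sH^+(Z_\beta)$ is trace class.
\end{proof}

From now on the $S_i$ are scattering operators, so that $\kappa\ge1$. We write $W_\beta=\log Z_\beta$.

\begin{lemma}\label{l:stab}
Let $r=\frac12\delta^{1/2}\kappa^{-1/4}$. On $\BB_r$, the function $W_\beta$ is holomorphic, satisfies $|W_\beta|\le\frac18$, and vanishes to second order in $w$ and in $z$ separately. Moreover:
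\begin{enumerate}[(S1)]
\item on the subspace $z_{<j}=0$, it does not depend on $w_{<j}$;
\item on the subspace $w_{\ge j}=0$, it does not depend on $z_{\ge j}$;
\item if $x$ is supported on fold $k$, then $W_\beta(x)=\log\sigma_{S_k}(w_k,z_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\hat S_i$ is a scattering operator on $\cF(\fh_N)$, and so is $\hat S$. Therefore only states with at least two particles contribute to $Z_\beta-1=e^{-\hat w\hat z}\bra{\hat w}(\hat S-1)\ket{\hat z}$. This gives the order of vanishing. On $\BB_r$ we have $\|\hat w\|^2,\|\hat z\|^2\le v\coloneqq\frac14\kappa^{-1/2}$, so
\[
 |Z_\beta-1|\le(1+\kappa)\,e^v(e^v-1-v)\le\kappa v^2e^{2v}\le\tfrac1{16}e^{1/2}<\tfrac19 .
\]
Hence $|W_\beta|\le\frac18$.

If $z_i=0$, then $\ket{\hat z}$ is the vacuum in the factor on which $\hat S_i$ acts, so $\hat S_i\ket{\hat z}=\ket{\hat z}$. Likewise, $w_i=0$ implies $\bra{\hat w}\hat S_i=\bra{\hat w}$. Together with \eqref{eq:lift}, this proves (S3).

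If $z_{<j}=0$, we may replace $\hat S$ by $\hat S_N\cdots\hat S_j$. This operator acts only on the Fock space over the closed span of the $u_i\fh$ with $i\ge j$. Its symbol depends only on the projections of $\hat w$ and $\hat z$ to that span, which are determined by $w_{\ge j}$ and $z_{\ge j}$. This proves (S1). The same argument applied to the bra proves (S2).
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{t:iso}
Let $S_1,\dots,S_N$ be scattering operators and let $\beta$ be admissible. Put
\begin{equation}
 \rho=\frac{r^3}{1+\|\beta\|}=\frac{\delta^{3/2}}{8\kappa^{3/4}(1+\|\beta\|)} .
\end{equation}
There is a causal quantum isomorphism $\Phi\colon\fL[W_0]\to\fL[W_\beta]$ with $\Phi(x)=x+O(\|x\|^3)$. It maps $\BB_\rho$ biholomorphically onto an open set containing $\BB_{\rho/2}$, and on $\BB_\rho$
\begin{equation}\label{eq:thm}
 Z_\beta(\Phi(x))\,J_\Phi(x)=\prod_{i=1}^N\sigma_{S_i}(w_i,z_i).
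\end{equation}
If $g$ is a unitary on $\fh$ that commutes with the blocks of $\beta$, and $\cF(g)$ commutes with every $S_i$, then $\Phi$ commutes with $(w,z)\mapsto(wg^{-1},gz)$.
\end{theorem}

\begin{proof}
For $t\in[0,1]$ we have $1+t(\beta+\beta^\dagger)=(1-t)+tG\ge\delta$. Thus Lemma~\ref{l:stab} applies to $W_{t\beta}$ with the same $r$. By Lemma~\ref{l:heat}, $\sH^+(W_{t\beta})$ is trace class and continuous in trace norm on $[0,1]\times\BB_r$. Equation \eqref{eq:heat} becomes Polchinski's equation,
\begin{equation}\label{eq:pol}
 \partial_tW_{t\beta}=\partial_zW_{t\beta}\;\beta\;\partial_wW_{t\beta}+\tr\bigl(\beta\,\sH^+(W_{t\beta})\bigr).
\end{equation}
Let $\Phi_t$ be the flow of
\begin{equation}\label{eq:flow}
 \dot w=0,\qquad\dot z=-\beta\,\partial_wW_{t\beta}(w,z),
\end{equation}
starting from the identity, and put $\Phi=\Phi_1$.

\emph{Existence.} The Schwarz lemma gives $|W_{t\beta}|\le\|z\|^2/8r^2$ on $\BB_r$. For $\|w\|<r/2$, Cauchy's estimate then gives
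\[
 \|\dot z\|\le\frac{\|\beta\|\,\|z\|^2}{4r^3}.
\]
Note that $\rho\le r/4$, since $r\le\frac12$. Start from a point of $\BB_\rho$ with component $z^0\neq0$. As long as $\|z\|\le2\|z^0\|$, we have
$\|\dot z\|\le\|\beta\|\,\|z^0\|^2/r^3<\|z^0\|$.
Hence $\|z\|$ stays below $2\|z^0\|$ for unit time, in either direction. Points with $z^0=0$ are fixed.

The vector field is holomorphic, and it is bounded and Lipschitz on the region visited. So the forward and backward flows exist on $\BB_\rho$ and are holomorphic. The backward flow maps $\BB_{\rho/2}$ into $\BB_\rho$, which proves the statement about the image. The vector field is $O(\|x\|^3)$, and hence so is $\Phi(x)-x$.

\emph{Jacobian.} Let $A_t$ be the derivative of the $z$-component of $\Phi_t$ with respect to $z$. Then $\dot A_t=(L^0_t+L^1_t)A_t$, where
\[
 L_t^0=-\beta\,(\sH-\sH^+),\qquad L_t^1=-\beta\,\sH^+ ,
\]
and $\sH=\sH(W_{t\beta})$ is evaluated at $\Phi_t(x)$. The operator $L^0_t$ is lower, and $L^1_t$ is continuous in trace norm.

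Let $U_t$ solve $\dot U_t=L^0_tU_t$ with $U_0=1$, so that $U_t-1$ is lower. Then $Y_t=U_t^{-1}A_t$ solves $\dot Y_t=(U_t^{-1}L^1_tU_t)Y_t$. It follows that $Y_t-1$ is trace class, so $A_t$ is regular. Liouville's formula gives
\begin{equation}\label{eq:jac}
 \log J_{\Phi_t}=\log\det Y_t=-\int_0^t\tr\bigl(\beta\,\sH^+(W_{s\beta})\bigr)\circ\Phi_s\,\dd s .
\end{equation}
By \eqref{eq:pol} and \eqref{eq:flow}, the sum $W_{t\beta}\circ\Phi_t+\log J_{\Phi_t}$ is independent of $t$. Comparing $t=0$ with $t=1$ gives \eqref{eq:thm}.

\emph{Causality.} The components $\dot z_1,\dots,\dot z_j$ involve only the derivatives $\partial_{w_i}W_{t\beta}$ with $i<j$. By (S1), they vanish on $z_{<j}=0$. This subspace is therefore invariant, and $z_j$ is constant on it, which is (C1). By (S2), on $w_{\ge j}=0$ these components depend only on $w$ and $z_{<j}$. The equations for $z_{<j}$ then close, and integrating gives (C2).

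\emph{Symmetry.} The functional \eqref{eq:Z} is invariant under $g$ for every $t$, so the vector field and its flow are equivariant.
\end{proof}

\subsection{Recursion relations and their solution}

A \emph{blob diagram} is a finite directed graph with external legs. Each vertex lies on a fold $i$ and carries a connected amplitude $C_i^{lk}$ of $S_i$, as in \eqref{eq:blobs}. Each line runs from some fold $i$ to a fold $j>i$ and carries $\beta_{ji}$. External legs on fold $i$ carry $z_i$ or $w_i$. There are no directed cycles, so the value $\Gamma(x)$ of a diagram is a matrix element of a product of bounded operators.

As Taylor series in $t$ and $x$, we have
\begin{equation}\label{eq:diagrams}
 W_{t\beta}(x)=\sum_{\Gamma\text{ connected}}\frac{t^{e(\Gamma)}}{|\Aut\Gamma|}\,\Gamma(x),
\end{equation}
where $e(\Gamma)$ is the number of lines. For finite-rank $\beta$, this is the usual Wick expansion of \eqref{eq:heat}. The general case follows by passing to the limit from $P_n\beta P_n$. The left-hand side converges by Lemma~\ref{l:heat}(b) and (A1), and each diagram converges by strong convergence of products.

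A \emph{rooted} diagram is a connected diagram in which one outgoing leg carries a further line $\beta$, the \emph{root}, in place of $w$. Its value lies in $\fh_N$, and $e(\Gamma)$ includes the root. An \emph{inward bridge} is an internal line whose removal disconnects the diagram and which points into the part containing the root.

Now order all the lines of a rooted diagram, including the root. Call an internal line \emph{exposed} if one of its ends can be reached by a path that begins with the root and uses only lines earlier than it. Paths may ignore orientations. Define
\begin{equation}
 c(\Gamma)\coloneqq\frac{\#\{\text{orderings in which every exposed line is an inward bridge}\}}{e(\Gamma)!}.
\end{equation}

\begin{theorem}\label{t:formula}
Write $\Phi_t^{-1}(w,z)=(w,\psi_t(w,z))$. As Taylor series in $t$ and $x$,
\begin{equation}\label{eq:formula}
 \psi_t(x)=z+\sum_{\Gamma\text{ rooted}}\frac{c(\Gamma)\,t^{e(\Gamma)}}{|\Aut\Gamma|}\,\Gamma(x).
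\end{equation}
\end{theorem}

\begin{proof}
Differentiating $\psi_t\circ\Phi_t=z$ gives the recursion $\partial_t\psi_t=X_t\psi_t$, where $X_t$ is the derivative with respect to $z$ in the direction $\beta\,\partial_wW_{t\beta}$. Since $X_t$ raises the degree in $x$ by at least two, iteration terminates at each order:
\begin{equation}
 \psi_t=z+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<t}X_{t_n}\cdots X_{t_1}z\;\dd^nt .
\end{equation}
Insert \eqref{eq:diagrams}. The first factor supplies the root and a connected diagram. Each later factor attaches another connected diagram to an incoming leg by a single line. We obtain the sum over rooted diagrams $\Gamma$, weighted by $1/|\Aut\Gamma|$, and over all sets $T$ of inward bridges of $\Gamma$.

Each component $v$ of $\Gamma\setminus T$ has one line $e_v$ leading towards the root, which is either in $T$ or is the root itself. The component carries a time $t_v$, and a factor $t_v$ for each of its internal lines. The times increase away from the root.

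Assign independent uniform times in $[0,t]$ to all lines of $\Gamma$, and identify $t_v$ with the time of $e_v$. The integral is then $t^{e(\Gamma)}$ times the probability of the following event: for every $v$, the lines inside $v$ are earlier than $e_v$, and the lines of $T$ entering $v$ are later than $e_v$.

We claim that this event occurs exactly when $T$ is the set of exposed lines. Suppose that it occurs. Every path from the root to $v$ uses $e_v$, so no line inside $v$ is exposed. A line of $T$ entering $v$ is later than all lines in $v$, in the components between $v$ and the root, and joining these components. It is also later than the root, so it is exposed.

Conversely, suppose that $T$ is the set of exposed lines. A line of $T$ entering $v$ can be reached only through $e_v$, so it is later than $e_v$. If some line inside $v$ were later than $e_v$, consider the first such line along a path in $v$ starting from $e_v$. It would be exposed, because $e_v$ is exposed or is the root. This is a contradiction.

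The events for different $T$ are therefore disjoint, and their probabilities add up to $c(\Gamma)$.
\end{proof}

For example, $c(\Gamma)=1$ for a tree whose lines all point towards the root. For two blobs joined by $k\ge2$ lines, the root must come last, so $c(\Gamma)=1/(k+1)$. Writing $\Psi=\Phi^{-1}$, equation \eqref{eq:thm} becomes
\begin{equation}\label{eq:inverse}
 W_\beta=W_0\circ\Psi+\log J_\Psi .
\end{equation}

\section{One oscillator: a toy example}

Take $\fh=\mathbb C$, and let $S$ multiply the $n$-particle state by $e^{\mathrm i\theta n(n-1)/2}$. Suppose that $\tau\coloneqq e^{\mathrm i\theta}-1\ne0$. Choose two folds, with $S_1=S$, $S_2=S^\dagger$ and $\beta_{21}=b\in(0,1)$. Then $\log\sigma_S=\frac12\tau w^2z^2+\dotsb$, and
\begin{equation}\label{eq:toy}
\begin{aligned}
 W_0&=\tfrac12\bigl(\tau w_1^2z_1^2+\bar\tau w_2^2z_2^2\bigr)+O(\|x\|^6),\\
 W_\beta&=W_0+\tfrac12b^2|\tau|^2w_2^2z_1^2+O(\|x\|^6).
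\end{aligned}
\end{equation}
The extra term is the two-particle cut. The map $\Psi$ changes only $z_2$, and Theorem~\ref{t:formula} gives
\begin{equation}
 z_2\longmapsto z_2+b\tau w_1z_1^2+\tfrac12b^2|\tau|^2w_2^2z_1^2z_2+\dotsb .
\end{equation}
The omitted terms are of order five and independent of $z_2$, or of higher order. The last term shown comes from two blobs joined by one line pointing away from the root, for which $c(\Gamma)=\frac12$. Hence $\log J_\Psi=\frac12b^2|\tau|^2w_2^2z_1^2+\dotsb$, in agreement with \eqref{eq:inverse} and \eqref{eq:toy}.

\begin{proposition}\label{p:toy}
In this example, $\fL[W_\beta]$ and $\fL[W_0]$ are not quasi-isomorphic as classical $L_\infty$-algebras, whether or not cyclicity is imposed.
\end{proposition}

\begin{proof}
Both algebras have $\mu_1=\mu_2=0$. The linear part of a quasi-isomorphism is therefore invertible and intertwines the products $\mu_3$. In particular, it identifies the sets $\{x:\mu_3(x,x,x)=0\}$, which are the critical sets of the quartic forms in \eqref{eq:toy}.

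For $W_0$, the critical set is $w_1z_1=w_2z_2=0$, a union of four planes. For $W_\beta$, the equations are
\[
 w_1z_1^2=w_2^2z_2=z_1(w_1^2+b^2\bar\tau w_2^2)=w_2(z_2^2+b^2\tau z_1^2)=0 .
\]
If $z_1\ne0$, they say that $w_1=w_2=0$. If $z_1=0$, they say that $w_2z_2=0$. This is a union of three planes, so the two sets are not linearly equivalent.
\end{proof}

\section{Schwinger--Keldysh amplitudes as exact cut amplitudes}

\subsection{The generating functional}

Let $\omega\ge m>0$ be the self-adjoint one-particle energy, and let $H$ be the corresponding free Hamiltonian on $\cF(\fh)$. A \emph{gapped $S$-matrix} is a scattering operator of norm one that commutes with $e^{\mathrm isH}$ for all real $s$. Put $S_i=S$ for odd $i$ and $S_i=S^\dagger$ for even $i$.

Let $f_i\in\fh$ and $g_i\in\fh^*$ be wave packets of bounded energy, and set $f_0=g_{N+1}=0$. Define the formal series
\begin{equation}\label{eq:ZSK}
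 Z_{\rm SK}(g,f)\coloneqq e^{-\sum_ig_i(f_i-f_{i-1})}\,\bra0T_N\cdots T_1\ket0,\qquad
 T_i=e^{a(g_i-g_{i+1})}\,S_i\,e^{a^\dagger(f_i-f_{i-1})}.
\end{equation}
Its coefficients are well defined, because states of bounded energy contain boundedly many particles. Up to an explicit Gaussian factor and an invertible linear substitution, they are exactly the observables \eqref{eq:obs}. We write $W_{\rm SK}=\log Z_{\rm SK}$.

Choose $\epsilon>0$, and put $q=e^{-\epsilon\omega}$ and $\vartheta=e^{-\epsilon m}$. Define
\begin{equation}\label{eq:beta}
 \beta_{ji}=q^{\,j-i}\quad(j>i),\qquad z_i=q^if_i,\qquad w_i=g_iq^{-i}.
\end{equation}
Physically, successive folds are separated by the imaginary time $\epsilon$. The substitution for the wave packets compensates for this separation exactly, so no limit $\epsilon\to0$ will be needed.

\begin{lemma}\label{l:SK}
The propagator \eqref{eq:beta} is admissible with $\delta=\tanh(\epsilon m/2)$, and $1+\|\beta\|\le(1-\vartheta)^{-1}$. Moreover, $Z_{\rm SK}(g,f)$ is the Taylor series of $Z_\beta(w,z)$.
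\end{lemma}

\begin{proof}
Let $B$ have blocks $B_{i+1,i}=q$ and no others. Then $\|B\|\le\vartheta$ and $1+\beta=(1-B)^{-1}$, which gives the norm bound. Since $(1+\beta)B=\beta$, we have
\[
 G=(1+\beta)(1-BB^\dagger)(1+\beta)^\dagger\ge\frac{1-\vartheta^2}{(1+\vartheta)^2}=\tanh\frac{\epsilon m}2 .
\]

Here $M=1-B$. Put $z'=Mz$ and $w'=wM$, and define $I_i=e^{a^\dagger(z'_{i+1})}\cF(q)\,e^{a(w'_i)}$. Write $\cF(q)=\cF(q^{1/2})^2$. For $\zeta\in\fh$,
\[
 \|a^\dagger(\zeta)^n\cF(q^{1/2})\|^2\le\|\zeta\|^{2n}\sup_k\frac{(k+n)!}{k!}\vartheta^k\le\frac{n!\,\|\zeta\|^{2n}}{(1-\vartheta)^{n+1}} .
\]
This estimate and its adjoint show that the series defining $I_i$ converges in operator norm. We claim that, for all bounded $S_i$,
\begin{equation}\label{eq:string}
 Z_\beta(w,z)=e^{-wMz}\,\bra{w'_N}S_NI_{N-1}S_{N-1}\cdots I_1S_1\ket{z_1'} .
\end{equation}
For $S_i=\ket{\xi_i}\bra{\eta_i}$, the right-hand side is $\exp(-wMz+w'\xi+\eta z'+\eta B\xi)$, which equals \eqref{eq:gauss}. The general case follows by multilinearity and strong limits, as in Lemma~\ref{l:heat}.

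Finally, $z_i'=q^i(f_i-f_{i-1})$ and $w_i'=(g_i-g_{i+1})q^{-i}$. Since $\cF(q)=e^{-\epsilon H}$ commutes with $S_i$, we have, coefficient by coefficient,
\[
 e^{a(w_i')}S_i\,e^{a^\dagger(z_i')}=\cF(q)^i\,T_i\,\cF(q)^{-i}.
\]
All powers of $\cF(q)$ in \eqref{eq:string} now cancel or act on the vacuum, leaving \eqref{eq:ZSK}.
\end{proof}

Every blob conserves energy, so the factors of $q$ also cancel in each diagram of \eqref{eq:diagrams}. In the variables $(g,f)$, each line carries the identity of $\fh$. This is the integral of $2\pi\delta(p^2+m^2)\Theta(p^0)$ over the cut momentum, so we recover the blob expansion of \cite{CGHM}.\footnote{Lines join all pairs of folds $i<j$. The propagator written in \cite{BJK} joins adjacent folds only, and agrees with ours for $N=2$. Theorem~\ref{t:iso} also covers that variant, namely $\beta=B$, when $\vartheta<\frac12$.}

\subsection{The exact isomorphism and its loop expansion}

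\begin{theorem}\label{t:SK}
For every gapped $S$-matrix and every $N$, the quantum $L_\infty$-algebra of exact Schwinger--Keldysh amplitudes is causally isomorphic to the direct sum of the algebras of $S_1,\dots,S_N$. In the variables \eqref{eq:beta}, the isomorphism $\Phi$ converges on $\BB_\rho$, and \eqref{eq:main} holds on $\BB_{\rho/2}$ with $\Psi=\Phi^{-1}$, where
\begin{equation}
 \rho=\tfrac18\,(1-e^{-\epsilon m})\tanh^{3/2}(\epsilon m/2).
\end{equation}
On wave packets of bounded energy, each Taylor coefficient of $\Psi$ is a finite sum, given by \eqref{eq:formula} at $t=1$. In the variables $(g,f)$, these coefficients are independent of $\epsilon$. They commute with every unitary one-particle symmetry of $S$ that preserves boundedness of energy, and hence with the Poincar\'e group in a relativistic theory.
\end{theorem}

\begin{proof}
The first two statements follow from Theorem~\ref{t:iso} and Lemma~\ref{l:SK}, with $\kappa=1$.

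Suppose that the incoming legs of a diagram have total energy at most $\Lambda$. Energy is positive and is conserved at each blob, so at most $\Lambda/m$ particles enter the blobs on any one fold, and at most $\Lambda/m$ leave them. Only finitely many diagrams can therefore contribute. The corresponding coefficients of \eqref{eq:diagrams} and \eqref{eq:formula} are polynomials in $t$. By analyticity in $t$, the expansions remain valid at $t=1$.

In the variables $(g,f)$, a diagram is a composition of connected amplitudes and identity operators. It is thus independent of $\epsilon$ and commutes with the stated symmetries.
\end{proof}

To restore $\hbar$, write $\cW=\hbar W$, so that each blob carries $\hbar^{-1}$ and each line carries $\hbar$. This amounts to rescaling the wave packets by $\hbar^{-1/2}$.

\begin{corollary}\label{c:loops}
Suppose that $\cW_0$ is a formal power series in $\hbar$. Suppose that its coefficients have the form \eqref{eq:blobs} on each fold, conserve energy, and are bounded on states of bounded energy. Define $\cW_{\rm SK}$ and $\Psi$ by their diagram expansions. Then $\cW_{\rm SK}$, $\Psi$ and $\log J_\Psi$ are power series in $\hbar$, and to all loop orders
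\begin{equation}\label{eq:loops}
 \cW_{\rm SK}=\cW_0\circ\Psi+\hbar\log J_\Psi .
\end{equation}
At $\hbar=0$, the map $\Psi$ is a cyclic $L_\infty$-isomorphism of the tree-level algebras, with linear part the identity.
\end{corollary}

\begin{proof}
Fix a bound $\Lambda$ on the total incoming energy. Only finitely many operators $C_i^{lk}$ occur, each restricted to energies at most $\Lambda$. By the finiteness argument above, and by \eqref{eq:pol}--\eqref{eq:jac}, the coefficients in \eqref{eq:inverse} are polynomials in these operators.

Every choice of these operators comes from energy-conserving scattering operators. Indeed, define $S_i$ by normal-ordering the exponential of \eqref{eq:blobs} on states with $H\le\Lambda$, where it is a finite sum of bounded operators, and let $S_i$ be the identity on the orthogonal complement. Theorem~\ref{t:iso} requires only boundedness. Thus \eqref{eq:inverse} is a polynomial identity, into which we may substitute formal series.

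After the rescaling, \eqref{eq:flow} and \eqref{eq:jac} keep their form with $\cW$ in place of $W$, while the trace in \eqref{eq:pol} acquires a factor of $\hbar$. No negative powers of $\hbar$ occur, and \eqref{eq:inverse} becomes \eqref{eq:loops}. Setting $\hbar=0$ removes the Jacobian.
\end{proof}

Beyond tree level, the Jacobian is present whenever two particles scatter.

\begin{proposition}\label{p:cross}
Let $S$ be a gapped $S$-matrix and let $N\ge2$. Set $f_1=f$, let $g_2=\langle f,-\rangle$, and let all other wave packets vanish. Then
\begin{equation}
 \log J_\Psi=\tfrac12\bigl\|(S-1)f^{\otimes2}\bigr\|^2+\text{terms of higher order in }f .
\end{equation}
Unless $S$ is the identity on two-particle states, there is no classical $L_\infty$-isomorphism $\fL[W_{\rm SK}]\to\fL[W_0]$ with linear part the identity.
\end{proposition}

\begin{proof}
Since $\Psi(x)=x+O(\|x\|^3)$, the quartic part of $\log J_\Psi$ is that of $W_{\rm SK}-W_0$. On the given configuration $W_0$ vanishes.

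Consider a diagram with two incoming legs on fold $1$ and two outgoing legs on fold $2$. A blob with no incoming lines must carry both incoming legs, and a blob with no outgoing lines must carry both outgoing legs. So the diagram consists of one blob on each of these two folds. Summing over the number of lines between them gives $\frac12\langle f^{\otimes2},(S^\dagger-1)(S-1)f^{\otimes2}\rangle$.

A classical isomorphism with linear part the identity would preserve $\mu_3$, so this expression would vanish for all $f$. The vectors $f^{\otimes2}$ span a dense subspace of the two-particle states.
\end{proof}

\subsection{Stability and the recovery of the $S$-matrix}

It remains to determine what the isomorphism class remembers. Stability of the vacuum, in the form of properties (S2) and (S3), shows that it remembers the scattering operators themselves.

\begin{theorem}\label{t:rigid}
Let $W_\beta$ and $W'_{\beta'}$ be built from scattering operators $S_1,\dots,S_N$ and $S_1',\dots,S_N'$, with admissible propagators $\beta$ and $\beta'$. There is a causal quantum isomorphism $\fL[W_\beta]\to\fL[W'_{\beta'}]$ if and only if $S_i=S_i'$ for every $i$.
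\end{theorem}

\begin{proof}
If the operators agree, Theorem~\ref{t:iso} makes both algebras causally isomorphic to $\fL[W_0]$.

Conversely, let $\Phi$ be a causal quantum isomorphism, and let $x$ be small and supported on fold $k$. For $l\le k$, the point $x$ lies in the subspace $z_{<l}=0$. By (C1), we have $\Xi_l(x)=0$ and $\partial_{z_j}\Xi_l(x)=0$ for $j\ge l$. For $l>k$, the point lies in the subspace $w_{\ge l}=0$, and (C2) again gives $\partial_{z_j}\Xi_l(x)=0$ for $j\ge l$. Thus $D_z\Xi(x)$ is lower, and $J_\Phi(x)=1$.

The points $\Phi(x)$ and $x$ differ only in $z_{>k}$, and both have $w_{>k}=0$. By (S2), $W'_{\beta'}(\Phi(x))=W'_{\beta'}(x)$. Equation \eqref{eq:qiso} and property (S3) now give $\sigma_{S'_k}=\sigma_{S_k}$ near the origin. Both symbols are entire, so they agree everywhere, and $S_k'=S_k$.
\end{proof}

In particular, the causal isomorphism class of the Schwinger--Keldysh amplitudes is a complete invariant of a gapped $S$-matrix.

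\end{document}
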